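\documentclass[prl,aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Compressibility matrix of trapped Fermi-Fermi mixtures\\
from density fluctuations, without assuming the local density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bulk compressibility matrix of an interacting Fermi-Fermi mixture is given by the equal-time correlation between the local densities and the total force exerted by the trap, wherever the forces on the two species are not parallel. The relation holds for stable finite-range interactions at any mass ratio, imbalance and temperature, including across phase boundaries. Its error vanishes as a power of the cloud size, and for harmonic traps with common frequencies it does so uniformly down to zero temperature. We deduce the usual local fluctuation-dissipation theorem whenever the density correlations of the measured state have an integrable tail. Finally, we construct a mixture for which the local theorem is false: its number fluctuations exceed the predicted value by a factor exponentially large in the inverse temperature.
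\end{abstract}
\maketitle

Atom-number fluctuations are a standard probe of the temperature, compressibility and spin susceptibility of Fermi gases~\cite{experiments}, and they can now be resolved atom by atom in the continuum~\cite{dixmerias}. For imbalanced mixtures, Seo and S\'a de Melo~\cite{seo} proposed to read the whole compressibility matrix from local fluctuations. For a cubic cell of side $\ell$ centered at ${\bf r}$, their relation takes the form
\begin{equation}
\label{eq:local}
\tilde\kappa_{\alpha\beta}({\bf r})\equiv
\langle\delta\hat N_\alpha\,\delta\hat N_\beta\rangle_{\rm cell}
\simeq T\ell^3\chi_{\alpha\beta}(\mu({\bf r})),
\qquad
\chi_{\alpha\beta}=\frac{\partial^2p}{\partial\mu_\alpha\partial\mu_\beta},
\end{equation}
where $p$ is the pressure of the infinite untrapped mixture. This rests on two assumptions. Equal-time fluctuations must equal a static response, and the local density approximation (LDA) must remain valid after it is differentiated.

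Neither assumption is automatic. Quantum corrections are important in small cells~\cite{klawunn}, and elasticity theory shows that density correlations in crystals need not give the compressibility~\cite{haring}. Zhou and Ho~\cite{zhou} avoid the first assumption by correlating the local density with the total atom number. They keep the second, and their signal vanishes at fixed atom number. The proofs of Eq.~(\ref{eq:local}) known to us for three-dimensional quantum gases cover ideal gases~\cite{lls} or regimes with a convergent expansion~\cite{glm}, which exclude superfluids and phase boundaries.

Here we obtain three results. Equation~(\ref{eq:main}) gives $\chi_{\alpha\beta}$ from the equal-time correlations of one trapped state, in any phase and with neither assumption. Equation~(\ref{eq:cell}) bounds the error of Eq.~(\ref{eq:local}) by the tail of the same correlation function. Equation~(\ref{eq:counter}) shows that Eq.~(\ref{eq:local}) can fail for arbitrarily large cells, even without a trap.

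{\it Hamiltonian:}
We set $\hbar=k_B=1$, label the species by $\alpha,\beta,\gamma\in\{\uparrow,\downarrow\}$, and write $\hat N_\alpha[g]=\int d{\bf r}\,g({\bf r})\hat n_\alpha({\bf r})$. The Hamiltonian in three dimensions is
\begin{equation}
H=H_0+\hat U+\sum_\alpha\hat N_\alpha[W_\alpha-\mu_\alpha],
\qquad
\hat U=\sum_{i<j}v_{\alpha_i\alpha_j}({\bf r}_i-{\bf r}_j),
\end{equation}
where $H_0$ is the kinetic energy for masses $m_\alpha$. The pair potentials vanish beyond an integer distance $r_0$ and are bounded apart from possible hard cores. Let $\hat U_-$ be the interaction built from $\max(-v,0)$. We assume stability in the form
\begin{equation}
\label{eq:stable}
\tfrac12H_0+\hat U-a\hat U_-\ge-b\hat N
\end{equation}
for some $a,b>0$. Every repulsive interaction qualifies. So does every interaction with a hard core between like atoms, since each atom then has boundedly many neighbors within range. The $\uparrow\downarrow$ scattering length is therefore arbitrary.

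The local chemical potentials are $\mu_\alpha({\bf r})=\nu_\alpha({\bf x})$, where ${\bf x}={\bf r}/L$ and $L$ is the size of the cloud. The $\nu_\alpha$ are smooth, have bounded second derivatives, and obey $\nu_\alpha\le c_1-c_2x^2$ with $c_2>0$. This includes all harmonic traps, with frequencies proportional to $1/L$. We write $g_L({\bf r})=g({\bf r}/L)$.

The term $W_\alpha\ge0$ is an optional cubic optical lattice of period one, bounded apart from possible hard walls. When both lattice and trap are present, means and covariances are computed at fixed relative offset and then averaged over the offset in a unit cell.

Averages are grand canonical, with $0<T\le T_0$ for an arbitrary fixed $T_0$, and $L$ is large. The letter $c$ denotes constants independent of $L$, $\ell$ and $T$.

{\it Isothermal compressibility:}
The matrix $\chi$ determines the pseudo-spin susceptibility $\chi_{\uparrow\uparrow}+\chi_{\downarrow\downarrow}-2\chi_{\uparrow\downarrow}$ and the isothermal compressibility $\kappa_T$. A compression at fixed composition has $dn_\alpha=n_\alpha d\varepsilon$, so that $d\mu=\chi^{-1}n\,d\varepsilon$ wherever $\chi$ is invertible. From $dp=\sum_\alpha n_\alpha d\mu_\alpha$ we get
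\begin{equation}
\kappa_T^{-1}=\sum_{\alpha\beta}n_\alpha(\chi^{-1})_{\alpha\beta}\,n_\beta .
\end{equation}
This is the formula of Kirkwood and Buff~\cite{kb}. It should replace Eq.~(4) of Ref.~\cite{seo}, which inverts each entry separately and gives $\kappa_T=0$ for an ideal mixture. It remains to obtain $\chi$.

{\it Fluctuations and response:}
For Hermitian $A$ and $B$, define the equal-time covariance $C$ and the static response $K$ by
\[
C(A,B)=\tfrac12\langle\{\delta A,\delta B\}\rangle,
\qquad
K(A,B)=T\,\partial_t\langle A\rangle_{H-tB}\big|_{t=0}.
\]
For $A=\sum_\alpha\hat N_\alpha[g_\alpha]$, the $f$-sum rule reads
\[
D(A)\equiv\langle[A,[H,A]]\rangle
=\sum_\alpha\langle\hat N_\alpha[|\nabla g_\alpha|^2]\rangle/m_\alpha .
\]
Let $E_i$ and $w_i$ be the eigenvalues of $H$ and their thermal probabilities. Put $y_{ij}=(E_j-E_i)/2T$ and $\pi_{ij}=(w_i-w_j)/2y_{ij}\ge0$, with $\pi_{ij}=w_i$ when $y_{ij}=0$. Then $K(A,A)$, $C(A,A)$ and $D(A)/4T$ are the sums of $\pi_{ij}|\delta A_{ij}|^2$ with weights $1$, $y\coth y$ and $y^2$, respectively. The inequalities $0\le y\coth y-1\le\min(y^2/3,|y|)$ and Cauchy-Schwarz give the known bounds~\cite{falk,dls}
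\begin{equation}
\label{eq:quantum}
0\le C(A,A)-K(A,A)\le
\min\left\{\frac{D(A)}{12T},\ \sqrt{\frac{K(A,A)D(A)}{4T}}\right\}.
\end{equation}
Since $C-K$ is a positive semidefinite form, it follows that $|C(A,B)-K(A,B)|\le\sqrt{D(A)D(B)}/12T$.

{\it Correlation with the trapping force:}
The total force of the trap has components $\hat F_k=\sum_\gamma\hat N_\gamma[\partial_k\mu_\gamma]$, which can be evaluated from each snapshot of the atomic positions. Let $g$ be smooth with compact support, and replace ${\bf r}$ by ${\bf r}+t\hat{\bf k}$ in both $g$ and $\mu_\gamma$. This only changes the lattice offset, over which we average, so $\langle\hat N_\alpha[g]\rangle$ does not depend on $t$. Its derivative at $t=0$ gives
\[
K(\hat N_\alpha[g],\hat F_k)=-T\langle\hat N_\alpha[\partial_kg]\rangle .
\]
This is the translational sum rule of Lovett, Mou, Buff and Wertheim~\cite{lmbw}; see Ref.~\cite{noether} for quantum force sum rules. Its equal-time form follows from Eq.~(\ref{eq:quantum}):
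\begin{equation}
\label{eq:force}
\left|C(\hat N_\alpha[g],\hat F_k)+T\langle\hat N_\alpha[\partial_kg]\rangle\right|
\le\frac{\sqrt{D(\hat N_\alpha[g])\,D(\hat F_k)}}{12T}.
\end{equation}

Suppose now that there is no lattice and that both traps are harmonic, with the same axes and frequencies $\omega_k$ but possibly different centers. Then $[H,[H,\hat F_k]]=\omega_k^2\hat F_k$, which is Kohn's theorem~\cite{kohn}. Only $y=\pm\omega_k/2T$ contributes to the spectral sums, and we obtain exactly
\begin{equation}
\label{eq:kohn}
C(\hat N_\alpha[g],\hat F_k)=-\Theta_k\langle\hat N_\alpha[\partial_kg]\rangle,
\qquad
\Theta_k=\frac{\omega_k}{2}\coth\frac{\omega_k}{2T}.
\end{equation}

These relations reduce a fluctuation to a mean density, which is a first derivative of the thermodynamic potential $\Omega$. Convexity controls first derivatives, but not second ones, once $\Omega$ itself is known.

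{\it Thermodynamic potential in a trap:}
We next show that the bulk pressure $p$ exists and that
\begin{equation}
\label{eq:lda}
\left|\frac{\Omega}{L^3}+\int d{\bf x}\,p(\nu({\bf x}))\right|\le cL^{-1/2}.
\end{equation}
Limits of this kind go back to Marchioro and Presutti~\cite{mp}. We need a rate that is uniform in $T$, and derive it by sliding localization~\cite{sliding}.

Let $\Omega(Q)$ refer to the gas confined by hard walls to a region $Q$, which may be all of space. Set $z=\sum_\alpha e^{\mu_\alpha/T_0}$ and $X=a(\hat N+\hat U_-)$. By Eq.~(\ref{eq:stable}), $H-X$ is bounded below by an ideal Fermi gas with masses $2m_\alpha$ and chemical potentials $\mu_\alpha+a+b$. The quantity $T\ln{\rm Tr}\,e^{-(H-X)/T}$ increases with $T$. At $T_0$ it is at most $c\int_Qz$, by $\ln(1+y)\le y$ and the Golden-Thompson inequality. By the Gibbs variational principle it is at least $\langle X\rangle-\Omega(Q)$. The vacuum term ensures $\Omega(Q)\le0$, so
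\begin{equation}
\label{eq:apriori}
|\Omega(Q)|+\langle\hat N+\hat U_-\rangle\le c\int_Qd{\bf r}\,z .
\end{equation}

Take a grid of cubes of large integer side $s$, with corners ${\bf j}$ on the optical lattice if there is one. Define $Q_{\bf j}^-={\bf j}+(0,s-r_0)^3$ and $Q_{\bf j}^+={\bf j}+(-1,s+1)^3$. We claim that, for some integer shift of the grid,
\begin{equation}
\label{eq:boxes}
\sum_{\bf j}\Omega(Q_{\bf j}^+)-\frac cs\int_Qd{\bf r}\,z
\ \le\ \Omega(Q)\ \le\ \sum_{\bf j}\Omega(Q_{\bf j}^-).
\end{equation}
The left sum runs over cubes that meet $Q$, and the right sum over cubes inside $Q$. The upper bound follows from a product trial state, because atoms in different $Q_{\bf j}^-$ do not interact.

For the lower bound, choose real smooth $\theta_{\bf j}$ supported in $Q_{\bf j}^+$, with $\sum_{\bf j}\theta_{\bf j}^2=1$ and $\sum_{\bf j}|\nabla\theta_{\bf j}|^2\le c$. In the Gibbs state of $Q$, attach to each atom a label ${\bf j}$ with amplitude $\theta_{\bf j}({\bf r})$. This map is an isometry that preserves antisymmetry. It therefore yields a trial state of the same entropy for independent gases in the cubes $Q_{\bf j}^+$.

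The one-body potential energy is unchanged. The kinetic energy of each atom rises by $\sum_{\bf j}|\nabla\theta_{\bf j}|^2/2m_\alpha$, and each pair potential is multiplied by $\sum_{\bf j}\theta_{\bf j}^2({\bf r})\theta_{\bf j}^2({\bf r}')\in[0,1]$. Both changes affect only atoms within $r_0+1$ of a face of the grid. A given point is that close for at most a fraction $c/s$ of the $s^3$ shifts. Averaged over shifts, the energy thus rises by at most $(c/s)\langle\hat N+\hat U_-\rangle$. The variational principle and Eq.~(\ref{eq:apriori}) complete the proof of Eq.~(\ref{eq:boxes}).

For constant $\mu$, let $p_s=-\Omega((0,s)^3)/s^3$, so that $0\le p_s\le cz$. Applying Eq.~(\ref{eq:boxes}) to a cube of side $S\to\infty$, with grid spacings $s+r_0$ and $s-2$, gives
\[
p_s-cz/s\le\liminf_Sp_S\le\limsup_Sp_S\le p_s+cz/s .
\]
Hence $p=\lim p_S$ exists and $|p-p_s|\le cz/s$. It is convex and increasing with $0\le p\le cz$, which implies $0\le\partial p/\partial\mu_\alpha\le cz$.

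In the trap, the potential $\Omega$ of a cube lies between its values at the constant chemical potentials $\min\mu_\alpha$ and $\max\mu_\alpha$ over that cube. These chemical potentials differ by at most $c(1+|{\bf x}|)s/L$, and $z(\nu({\bf x}))$ has Gaussian decay. Summing over cubes in Eq.~(\ref{eq:boxes}) bounds the left side of Eq.~(\ref{eq:lda}) by $c(1/s+s/L)$. The choice $s\approx\sqrt L$ proves Eq.~(\ref{eq:lda}). The constant is uniform in the lattice offset. It is also uniform under $\nu_\alpha\to\nu_\alpha+tg$, for bounded $t$ and smooth $g$ of compact support.

{\it Compressibility matrix in a trap:}
Let ${\cal U}$ be a compact set on which $\nabla\nu_\uparrow$ and $\nabla\nu_\downarrow$ are linearly independent, and let ${\bf e}_\beta({\bf x})$ be the dual vectors in their span, ${\bf e}_\beta\cdot\nabla\nu_\gamma=\delta_{\beta\gamma}$. For example, a magnetic field gradient separates the trap centers of two hyperfine states. The condition then holds everywhere off the line through the two centers.

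For smooth $f$ supported in the interior of ${\cal U}$, define
\begin{equation}
{\cal E}_{\alpha\beta}[f]=\frac1{TL^2}\sum_{k=1}^3
C\big(\hat N_\alpha[(fe_{\beta k})_L],\hat F_k\big),
\qquad
\chi_{\alpha\beta}[f]=\int d{\bf x}\,f({\bf x})\,\chi_{\alpha\beta}(\nu({\bf x})).
\end{equation}
The first quantity is an equal-time density correlation in the trap. The second is a property of the bulk, and it is defined even where $p$ is singular. Indeed, $\nu_\uparrow$ and $\nu_\downarrow$ can serve as two of three local coordinates. Hence $\int d{\bf x}\,f\,\varphi(\nu)=\int d^2\mu\,\rho_f\,\varphi$ for every $\varphi$, with $\rho_f$ smooth and of compact support. We read $\chi_{\alpha\beta}[f]$ as $\int d^2\mu\,p\,\partial_\alpha\partial_\beta\rho_f$, where $\partial_\alpha=\partial/\partial\mu_\alpha$.

Our main result is
\begin{equation}
\label{eq:main}
\boxed{\ \big|{\cal E}_{\alpha\beta}[f]-\chi_{\alpha\beta}[f]\big|
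\le c\left[L^{-1/4}+(TL)^{-2}\right].\ }
\end{equation}
The constant depends on $f$ only through bounds on finitely many derivatives. In the harmonic case of Eq.~(\ref{eq:kohn}), replacing $1/T$ by $1/\Theta_k$ in the $k$th term of ${\cal E}$ removes the term $(TL)^{-2}$. The bound then holds uniformly as $T\to0$, so ground-state correlations give the zero-temperature compressibility matrix.

To prove this, put $g=\nabla\cdot(f{\bf e}_\beta)$. Equation~(\ref{eq:apriori}) gives $\langle\hat N\rangle\le cL^3$, and therefore $D(\hat N_\alpha[(fe_{\beta k})_L])\le cL$ and $D(\hat F_k)\le c/L$. By Eq.~(\ref{eq:force}),
\begin{equation}
\label{eq:step}
{\cal E}_{\alpha\beta}[f]=-L^{-3}\langle\hat N_\alpha[g_L]\rangle+O\big((TL)^{-2}\big).
\end{equation}
With $\Theta_k$ in place of $T$, Eq.~(\ref{eq:kohn}) gives the same identity without an error.

Let $\nu^t$ be $\nu$ with $tg$ added to its $\alpha$ component. Set $\Phi_L(t)=-\Omega[\nu^t]/L^3$ and $\Phi(t)=\int d{\bf x}\,p(\nu^t)$. Then $\Phi_L$ is convex, and $\Phi_L'(0)=L^{-3}\langle\hat N_\alpha[g_L]\rangle$.

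The function $\Phi$ is smooth near $t=0$, whatever the singularities of $p$. To see this, take a cutoff $\zeta$ equal to one on ${\cal U}$ and supported where the gradients remain independent. For small $t$, the density $\rho^t_\zeta$ formed with $\nu^t$ is jointly smooth in $t$ and $\mu$, and
\[
\Phi(t)-\Phi(0)=\int d^2\mu\,p\,(\rho_\zeta^t-\rho_\zeta^0).
\]
Since $0\le p\le cz$, we have $|\Phi''|\le c$ uniformly in $T$. Convexity of $\Phi_L$ and Eq.~(\ref{eq:lda}) now give
\begin{equation}
\label{eq:convex}
t\Phi_L'(0)\le\Phi_L(t)-\Phi_L(0)\le t\Phi'(0)+ct^2+cL^{-1/2}.
\end{equation}
Taking $t=\pm L^{-1/4}$ yields $|\Phi_L'(0)-\Phi'(0)|\le cL^{-1/4}$.

Finally, integration by parts gives $\int g\,\varphi(\nu)=-\int f\,(\partial_\beta\varphi)(\nu)$ for smooth $\varphi$, which means $\rho_g=\partial_\beta\rho_f$. As $p$ is locally Lipschitz and differentiable almost everywhere,
\[
\Phi'(0)=\int d{\bf x}\,g\,\partial_\alpha p(\nu)
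=\int d^2\mu\,\partial_\beta\rho_f\,\partial_\alpha p
=-\chi_{\alpha\beta}[f].
\]
Together with Eq.~(\ref{eq:step}), this proves Eq.~(\ref{eq:main}).

The result includes phase-separated clouds. Where two smooth phases meet, $p=\max(p_1,p_2)$, and $\chi_{\alpha\beta}$ contains $\Delta n_\alpha\Delta n_\beta\,\delta(p_1-p_2)$, with $\Delta n_\alpha$ the density jumps. An interface $\Sigma$ thus adds to the limit of ${\cal E}_{\alpha\beta}[f]$ the term
\[
\int_\Sigma dS\,\frac{f\,\Delta n_\alpha\Delta n_\beta}
{|\sum_\gamma\Delta n_\gamma\nabla\nu_\gamma|},
\]
which is of the same order as the contribution of the two phases.

Without a lattice, Eq.~(\ref{eq:main}) also holds at any fixed $(N_\uparrow,N_\downarrow)$ whose grand-canonical probability is at least $e^{-L^{5/2}/T}$. Equations~(\ref{eq:force}) and~(\ref{eq:kohn}) hold in each such sector, and the argument for Eq.~(\ref{eq:apriori}) gives $N\le cL^3$ there. Restricting the trace to the sector lowers $\Phi_L(t)$, and lowers $\Phi_L(0)$ by at most $L^{-1/2}$, so Eq.~(\ref{eq:convex}) survives. Since $\langle\hat F_k\rangle=0$ in every sector, the result extends to any mixture of these sectors. It is thus insensitive to shot-to-shot noise in the atom numbers within this range.

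If the two forces are parallel everywhere, an averaged statement remains. Take any smooth $g$ of compact support, set $\nu^t_\alpha=\nu_\alpha+t_\alpha g$, and draw $(t_\uparrow,t_\downarrow)$ from a fixed smooth density $w$ of compact support. Now $K_t(\hat N_\alpha[g_L],\hat N_\beta[g_L])=TL^3\partial^2\Phi_L/\partial t_\alpha\partial t_\beta$. Two integrations by parts in $t$, with Eqs.~(\ref{eq:quantum}) and~(\ref{eq:lda}), give
\[
\int d^2t\,w\,\frac{C_t(\hat N_\alpha[g_L],\hat N_\beta[g_L])}{TL^3}
=\int d^2t\,w\int d{\bf x}\,g^2\chi_{\alpha\beta}(\nu^t)
+O\big(L^{-1/2}+(TL)^{-2}\big).
\]

{\it Local fluctuation-dissipation theorem:}
We return to Eq.~(\ref{eq:local}), with ${\cal U}$ and $f$ as above. Let $C_{\alpha\gamma}({\bf r},{\bf r}')=\langle\delta\hat n_\alpha({\bf r})\delta\hat n_\gamma({\bf r}')\rangle$, and measure its tail by
\[
\tau=\frac1{L^3}\sum_{\alpha\gamma}\int_{L{\cal U}}d{\bf r}\int d{\bf r}'\,
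|C_{\alpha\gamma}({\bf r},{\bf r}')|
\left[\min\left(1,\frac{|{\bf r}-{\bf r}'|}{\ell}\right)+\frac{|{\bf r}-{\bf r}'|}{L}\right].
\]
For small $\ell/L$, the cell covariance averaged over positions obeys
\begin{equation}
\label{eq:cell}
\left|\int d{\bf x}\,f({\bf x})\frac{\tilde\kappa_{\alpha\beta}(L{\bf x})}{T\ell^3}
-\chi_{\alpha\beta}[f]\right|
\le c\left[\frac\tau T+L^{-1/4}+(TL)^{-2}+\frac{\ell^2}{L^2}\right].
\end{equation}

For the proof, let $\Lambda_{\bf r}$ be the cell centered at ${\bf r}$, and define
\[
\sigma({\bf r},{\bf r}')=\ell^{-3}\int_{\Lambda_{\bf r}\cap\Lambda_{{\bf r}'}}d{\bf y}\,f({\bf y}/L),
\qquad
\bar f({\bf x})=\sigma({\bf r},{\bf r}).
\]
The first term of Eq.~(\ref{eq:cell}) and ${\cal E}_{\alpha\beta}[\bar f]$ are both integrals of $C_{\alpha\gamma}({\bf r},{\bf r}')/TL^3$, summed over $\gamma$. Their kernels are, respectively,
\[
\sigma({\bf r},{\bf r}')\,\delta_{\beta\gamma}
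\qquad\text{and}\qquad
\bar f({\bf x})\,{\bf e}_\beta({\bf x})\cdot\nabla\nu_\gamma({\bf x}').
\]
Both vanish unless ${\bf x}\in{\cal U}$, and they agree at ${\bf r}'={\bf r}$. The first departs from this common value by at most $c\min(1,|{\bf r}-{\bf r}'|/\ell)$. The second departs from it by at most $c|{\bf r}-{\bf r}'|/L$. The two integrals therefore differ by at most $c\tau/T$. Also, $\bar f-f$ and each of its derivatives are $O(\ell^2/L^2)$. Applying Eq.~(\ref{eq:main}) to $\bar f$ proves Eq.~(\ref{eq:cell}).

In particular, fix $T$ and suppose that for ${\bf r}\in L{\cal U}$ and ${\bf r}'\ne{\bf r}$,
\begin{equation}
\label{eq:tail}
(1+|{\bf r}'|/L)\,|C_{\alpha\gamma}({\bf r},{\bf r}')|\le G({\bf r}-{\bf r}'),
\end{equation}
with $G$ integrable and independent of $L$. The prefactor matters only far outside the cloud. Then $\tau\le c\int d{\bf r}\,G\min(1,r/\ell)$, which vanishes as $\ell\to\infty$. Hence Eq.~(\ref{eq:local}), averaged with $f$, becomes exact as $\ell\to\infty$ and $\ell/L\to0$. This condition involves only the two-point function of the measured state. Nothing is assumed about higher correlations or perturbed states.

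There is also a consequence for phase boundaries. Under Eq.~(\ref{eq:tail}), separating the self-correlation gives $T|{\cal E}_{\alpha\beta}[f]|\le c\int|f|+L^{-3}|\langle\hat N_\alpha[f_L]\rangle|$, with $c$ independent of $f$. By Eq.~(\ref{eq:convex}) with $g=f$, the last term tends to $|\int f\,\partial_\alpha p|\le c\int|f|$. Thus $\chi(\nu({\bf x}))$ is a bounded function inside ${\cal U}$. A density jump or a divergent $\chi$ there rules out every integrable envelope $G$. This is a rigorous quantum counterpart of Wertheim's observation on liquid-vapor interfaces~\cite{lmbw}.

{\it A mixture that violates the local theorem:}
Our example is a gas without a trap whose atoms order ferroelectrically, as in quantum anharmonic crystals~\cite{anharmonic}. Let $d=1/5$. The potential $W$ confines atoms by hard walls to the spherical shells ${\bf r}={\bf j}+{\bf u}$, with ${\bf j}\in\mathbb Z^3$ and $d/2<|{\bf u}|<d$, and vanishes inside them. All pairs interact through
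\[
v({\bf r})=
\begin{cases}
+\infty,&|{\bf r}|\le2d,\\
-Je^{-|{\bf r}-{\bf e}|^2/2},&|{\bf r}-{\bf e}|<2d\text{ for a unit lattice vector }{\bf e},\\
0,&\text{otherwise}.
\end{cases}
\]
Each shell holds at most one atom, and atoms in neighboring shells have energy $-Je^{-|{\bf u}-{\bf u}'|^2/2}$. Equation~(\ref{eq:stable}) holds, and $H$ is invariant under a common rotation of all displacements ${\bf u}_{\bf j}$. We set ${\bf u}_{\bf j}=0$ in an empty shell. We work on a torus of even side $S$, which changes $\Omega$ only by $O(S^2)$.

Write $\mu_{\uparrow,\downarrow}=\epsilon_{\uparrow,\downarrow}+\lambda\pm h$, where $\epsilon_\alpha$ is the lowest level in a shell. Let $\chi_{++}=\partial^2p/\partial\lambda^2$, and let $\bar\kappa_{++}$ be the variance of the total number in a cell, averaged over the cell position. Take any masses, $m=\min m_\alpha$, $J\ge10^6/m$ and $T\le10^{-3}J$. We show that for every $h$,
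\begin{equation}
\label{eq:counter}
\int_J^\infty d\lambda\,\chi_{++}\le e^{-J/T},
\qquad\text{whereas}\qquad
\liminf_{\ell\to\infty}\,\liminf_{S\to\infty}\frac{\bar\kappa_{++}}{T\ell^3}\ge\frac{c_0}{J}
\quad\text{for all }\lambda\ge J,
\end{equation}
with an absolute constant $c_0>0$. Outside a set of $\lambda$ of total length at most $Je^{-J/2T}$, the left side of Eq.~(\ref{eq:local}), summed over species, therefore exceeds the right side by a factor of at least $c_0e^{J/2T}$.

The first inequality follows from counting vacancies. The occupations of the shells are conserved, and neighbors attract. Filling an empty shell with the species favored by $h$ therefore multiplies the partition function by at least $e^{\lambda/T}$. So a shell is empty with probability at most $e^{-\lambda/T}$, and $1-e^{-\lambda/T}\le\partial p/\partial\lambda\le1$.

For the second inequality we first establish long-range order. The Taylor series of $e^{{\bf u}\cdot{\bf u}'}$ gives
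\[
H=\sum_{\bf j}H_{\bf j}-J\sum_{\langle{\bf ij}\rangle}\sum_{\bf n}A_{\bf ni}A_{\bf nj},
\qquad
A_{\bf n}=e^{-u^2/2}\,{\bf u}^{\bf n}/\sqrt{{\bf n}!},
\]
where ${\bf n}$ is a multi-index and $A_{\bf n}=0$ on an empty shell. We use the Gaussian domination theorem of Dyson, Lieb and Simon~\cite{dls}. It applies to Hamiltonians of this form on an even torus, with real symmetric matrices $H_{\bf j}$ and $A_{\bf nj}$ that are the same on every site. It states that the normalized Fourier modes obey
\[
K(A_{\bf nq},A_{\bf nq}^\dagger)\le\frac{T}{2JE_{\bf q}},
\qquad
E_{\bf q}=\sum_k(1-\cos q_k),\quad{\bf q}\ne0.
\]
Here and below, forms of a complex mode are summed over its two Hermitian parts. We apply the theorem with finitely many ${\bf n}$ and finitely many real shell eigenfunctions. Both cutoffs can be removed at fixed $S$, because the series converges uniformly and $e^{-H_{\bf j}/T}$ has finite trace.

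The modes of each component of ${\bf a}={\bf u}e^{-u^2/2}$ have $D\le1/m$. By Eq.~(\ref{eq:quantum}), their variances are at most $T/2JE_{\bf q}+(8JmE_{\bf q})^{-1/2}$. The Brillouin-zone average of $1/E_{\bf q}$ is Watson's integral, $0.505\ldots<1$. The vacancy bound gives $\langle|{\bf a}_{\bf j}|^2\rangle\ge d^2/5$. For large $S$, Parseval's identity then yields
\[
\Big\langle\Big|S^{-3}\sum_{\bf j}{\bf a}_{\bf j}\Big|^2\Big\rangle
\ge\frac{d^2}5-\frac{3T}{2J}-\frac3{\sqrt{8Jm}}\ge\frac{d^2}9 .
\]
Since $|{\bf a}-{\bf u}|\le d/50$, the mean displacement ${\bf M}=S^{-3}\sum_{\bf j}{\bf u}_{\bf j}$ has $\langle|{\bf M}|^2\rangle\ge d^2/16$. Translation and rotation symmetry give
\begin{equation}
\label{eq:order}
\langle u_{{\bf j}k}M_2\rangle=\delta_{k2}\langle M_2^2\rangle,
\qquad
\langle M_2^2\rangle\ge d^2/48 .
\end{equation}

We now use Bogoliubov's inequality~\cite{mw}, $T|\langle[R,B]\rangle|^2\le\langle B^2\rangle\langle[R,[H,R]]\rangle$ for Hermitian $R$ and $B$. Let $g\ne0$ be smooth with compact support, and let $Y=\sum_\alpha\hat N_\alpha[g({\bf r}/\ell)]$. Choose
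\[
B=\delta Y\,M_2,
\qquad
R=-i\sum_{\bf j}\xi_{\bf j}\frac{\partial}{\partial\phi_{\bf j}},
\qquad
\xi_{\bf j}=(\partial_1g)({\bf j}/\ell),
\]
where $\phi_{\bf j}$ is the azimuth of ${\bf u}_{\bf j}$. Clearly $\langle B^2\rangle\le d^2C(Y,Y)$. The action of $R$ on $M_2$ is $O(S^{-3})$ at fixed $\ell$, while
\[
\frac{\partial Y}{\partial\phi_{\bf j}}
=\ell^{-1}(u_{{\bf j}1}\partial_2g-u_{{\bf j}2}\partial_1g)({\bf j}/\ell)+O(\ell^{-2}).
\]
For large $S$, Eq.~(\ref{eq:order}) therefore gives $|\langle[R,B]\rangle|\ge(d^2/48)\,\ell^2\int(\partial_1g)^2-O(\ell)$.

The operator $R$ commutes with each $H_{\bf j}$. A bond energy depends on the azimuths only through their difference, and its second derivative in that difference is at most $J(d^2+d^4)\le2Jd^2$ in modulus. Hence
\[
\langle[R,[H,R]]\rangle\le2Jd^2\sum_{\langle{\bf ij}\rangle}(\xi_{\bf i}-\xi_{\bf j})^2
=2Jd^2\ell\left[\int|\nabla\partial_1g|^2+o(1)\right].
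\]
Combining the three estimates, we find
\begin{equation}
\label{eq:smooth}
\liminf_{\ell\to\infty}\,\liminf_{S\to\infty}\frac{C(Y,Y)}{T\ell^3}
\ge\frac1{4608\,J}\,
\frac{\left[\int(\partial_1g)^2\right]^2}{\int|\nabla\partial_1g|^2}.
\end{equation}

To pass to cubic cells, let $g$ be the indicator of the centered unit cube convolved with a smooth probability density $\eta$ of compact support. Then $Y$ is the average of the cell counts with weight $\ell^{-3}\eta({\bf r}/\ell)$. The variance is convex, and the cell variance is periodic in ${\bf r}$. Thus $C(Y,Y)\le[1+o(1)]\bar\kappa_{++}$ uniformly in $S$, which completes the proof of Eq.~(\ref{eq:counter}).

Equation~(\ref{eq:smooth}) holds for every smooth window, so the violation is not caused by sharp cell edges. Physically, slow rotations of the polarization produce a density $-\nabla\cdot{\bf u}$, to which a uniform chemical potential does not couple.

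{\it Summary:}
For finite-range mixtures, the correlation of the local densities with the total trapping force gives the full bulk compressibility matrix wherever the two forces are independent. It does so in every phase and, without a lattice, also at fixed atom numbers. In harmonic traps with common frequencies it remains valid at $T=0$. In the same regions, the local relation of Ref.~\cite{seo} holds when the measured correlations have an integrable tail. It is not a general law, although our counterexample is engineered: it has a continuous symmetry and no tunneling.

We do not claim that the exponent $1/4$ is optimal, and our constants are not uniform in the range of the interaction. Equations~(\ref{eq:force}) and~(\ref{eq:kohn}) use only translation invariance and the $f$-sum rule, so they also apply to contact interactions whenever these define a Gibbs state. For that model, we have not proved Eq.~(\ref{eq:lda}), on which the identification with the bulk matrix rests.

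\end{document}
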